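\documentclass[10pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mf}{\mathfrak}
\newcommand{\del}{\partial}
\newcommand{\Vir}{V\!ir}
\DeclareMathOperator{\Sa}{S}
\DeclareMathOperator{\Ua}{U}
\DeclareMathOperator{\CoreP}{P}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ev}{ev}

\title{A short proof of the locality theorem for Poisson cores of the Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Vir$ be the Virasoro algebra and let $\chi\in\Vir^*$.
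Petukhov and Sierra proved that $\chi$ has a nontrivial Poisson core in $\Sa(\Vir)$ exactly when it is \emph{local}, that is, it kills the centre and is a combination of derivatives at finitely many points, and that this happens exactly when its isotropy subalgebra has finite codimension.
We give a short proof which uses only the lowest term of a Taylor expansion at $\chi$ and two determinants.
In particular, it needs no theorem on Gelfand--Kirillov dimension and no structure theory of subalgebras.
It works over any field of characteristic zero, and applies to the Witt algebra and its standard subalgebras as well.

As applications, we recover in a few lines the structure theorem for subalgebras of $\Vir$ of finite codimension and the Poisson simplicity of $\Sa(\Vir)/(z-\zeta)$ for $\zeta\neq0$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{INTRO}

When $\mf g$ is the Lie algebra of a connected complex algebraic group, the ideal of the coadjoint orbit through $\chi\in\mf g^*$ can be found without the group.
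It is the largest Poisson ideal of the symmetric algebra $\Sa(\mf g)$ whose elements vanish at $\chi$.
This ideal, the \emph{Poisson core} $\CoreP(\chi)$, is defined for every Lie algebra, and so serves as a substitute for the orbit when no group is available.

Two basic examples are the \emph{Witt algebra} $W=\mathbb C[t,t^{-1}]\del$, where $\del=d/dt$, and its central extension, the \emph{Virasoro algebra} $\Vir=W\oplus\mathbb Cz$.
The core of $\chi\in\Vir^*$ always contains $z-\chi(z)$, and the first thing to decide is when it is larger than the ideal this element generates.
The answer is the following theorem of Petukhov and Sierra \cite[Theorem~1.1]{PS23}.
It underlies their classification of the prime Poisson ideals of $\Sa(\Vir)$, and Pham's orbit method for $\Vir$ \cite{Pham}.

\begin{theorem}[Theorem~\ref{Tvir}]\label{iTvir}
For $\chi\in\Vir^*$, each of the conditions below implies the other two.
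\begin{enumerate}
\item[$(1)$] $\CoreP(\chi)\supsetneq(z-\chi(z))$.
\item[$(2)$] $\chi(z)=0$, and $\chi$ is given on $W$ by a finite linear combination of the functions $f\del\mapsto f^{(i)}(x)$, where $x\in\mathbb C^\times$ and $i\ge0$.
\item[$(3)$] The isotropy subalgebra $\Vir^\chi=\{v\in\Vir \mid \chi([v,\Vir])=0\}$ is of finite codimension.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a short and self-contained proof.
Let us first recall how the original one goes.
The implication $(1)\Rightarrow(3)$ rests on the theorem of Iyudu and Sierra \cite[Theorem~1.3]{IS} that every proper Poisson quotient of $\Sa(\Vir)/(z-\zeta)$ has finite Gelfand--Kirillov dimension.
This is combined with a lower bound for that dimension, which uses the primeness of $\CoreP(\chi)$.
The implication $(3)\Rightarrow(2)$ has three stages.
It is first proved for $W$, where residue functionals need separate treatment.
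That case is used to describe the subalgebras of $W$ of finite codimension.
A further computation then shows that $z\in[\mf k,\mf k]$ for each subalgebra $\mf k\subseteq\Vir$ of finite codimension.

We avoid all of these steps by aiming at a condition which looks much weaker than $(3)$: that $\Vir^\chi$ has \emph{dimension} at least five.
There are two observations.
\begin{itemize}
\item Expand the elements of $\CoreP(\chi)$ around $\chi$. The terms of least order yield elements of $\Vir^\chi$, and one Poisson bracket yields infinitely many independent ones (Lemma~\ref{Ltaylor}).
\item If $V\subseteq\Vir$ is any subspace of dimension at least five, then Cramer's rule shows that $[V,\Vir]$ contains both $z$ and all vector fields divisible by a certain Wronskian (Lemma~\ref{Lwronski}).
\end{itemize}
As $\chi$ kills $[\Vir^\chi,\Vir]$, these give $(1)\Rightarrow(2)$.
The implication $(2)\Rightarrow(3)$ is immediate, and for $(3)\Rightarrow(1)$ we keep the determinantal ideal of \cite[\S3.1]{PS23}.

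The same argument treats $W$ and its standard subalgebras (Theorem~\ref{Twitt}).
It also gives \cite[Theorem~1.2 and Corollary~1.3]{PS23} over any field of characteristic zero:

\begin{corollary}[Corollaries~\ref{Csub} and~\ref{Csimple}]
A subalgebra of finite codimension in $\Vir$ contains $z$ and all vector fields divisible by some nonzero Laurent polynomial.
The Poisson algebra $\Sa(\Vir)/(z-\zeta)$ is simple for each nonzero scalar $\zeta$.
\end{corollary}

We do not revisit the description of the individual cores $\CoreP(\chi)$ in the later sections of \cite{PS23}.

\smallskip

We close the introduction with the sources of our ideas and some related work.
Lemma~\ref{Ltaylor} combines two known devices.
One is the minimal degree argument by which one shows that a symplectic polynomial algebra is Poisson simple.
The other is to bracket with a vector field of large degree in order to create a new leading variable, as in \cite{PS20,IS}.
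What we add is to apply them to the \emph{lowest} terms at the point $\chi$, which removes the need to measure the growth of a quotient.

Lemma~\ref{Lwronski} is modelled on the smooth theory.
There, at nonzero central charge, the isotropy algebra is the solution space of a third order differential equation, and so contains at most three independent vector fields; see \cite{Kirillov,Witten}.
Summing brackets so that unwanted derivatives cancel is also a familiar technique for Lie algebras of derivations; see for instance \cite{Jordan}.

Recently Pham and Tan \cite{PT} proved that $\Ua(\Vir)/(z-\zeta)$ is simple for $\zeta\ne0$.
They too detect the centre by an alternating expression in four vector fields, in their case the standard polynomial.
Petukhov \cite{Petukhov}, building on \cite{FKK}, has shown that each nonzero ideal of $\Ua(W)$ contains all values on $W$ of some standard polynomial.
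These papers address harder questions about enveloping algebras, and we use none of their results.

\section{Poisson cores and isotropy subalgebras}\label{Score}

In this section we fix notation and prove two lemmata which compare $\CoreP(\chi)$ with $\Vir^\chi$.
From now on $\kk$ is an arbitrary field of characteristic zero.

Let $\mf g$ be a Lie algebra over $\kk$.
The Poisson bracket of $\Sa(\mf g)$ is determined by $\{u,v\}=[u,v]$ for $u,v\in\mf g$, and an ideal is \emph{Poisson} if it is stable under $\{u,-\}$ for all $u\in\mf g$.
Each $\chi\in\mf g^*$ extends to an algebra homomorphism $\ev_\chi:\Sa(\mf g)\to\kk$.
We write $\CoreP(\chi)$ for the largest Poisson ideal inside $\ker\ev_\chi$, and put $\mf g^\chi=\{v\in\mf g\mid\chi([v,\mf g])=0\}$.
For subspaces $U,V\subseteq\mf g$, the linear span of the brackets $[u,v]$ with $u\in U$, $v\in V$ is denoted by $[U,V]$.

Let $A=\kk[t,t^{-1}]$, and let $\Res f$ be the coefficient of $t^{-1}$ in $f\in A$.
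Then $\Vir=A\del\oplus\kk z$, where $z$ is central and
\begin{equation}\label{Ebracket}
[f\del,g\del]=(fg'-f'g)\del+2\Res(f'''g)\,z.
\end{equation}
(Integration by parts gives $2\Res(f'''g)=\Res(f'g''-f''g')$, so this is the normalisation of \cite{PS23}.)
The elements $e_n=t^{n+1}\del$, for $n\in\ZZ$, satisfy
\begin{equation}\label{Ebasis}
[e_n,e_i]=(i-n)e_{n+i}+2(n^3-n)\delta_{n+i,0}\,z.
\end{equation}
Since $z$ is central, $\CoreP(\chi)\supseteq(z-\chi(z))$ for every $\chi\in\Vir^*$.

\subsection{Taylor expansion at $\chi$}

The first lemma takes the place of all growth estimates.

\begin{lemma}\label{Ltaylor}
Let $\chi\in\Vir^*$. If $\CoreP(\chi)\neq(z-\chi(z))$, then $\Vir^\chi$ is infinite-dimensional.
\end{lemma}

\begin{proof}
The Poisson algebra $R=\Sa(\Vir)/(z-\chi(z))$ is a polynomial ring in the variables $y_i=e_i-\chi(e_i)$, $i\in\ZZ$.
Give each $y_i$ degree one, and write $G_m$ for the component of degree $m$ of $G\in R$.
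By \eqref{Ebasis} we have $\{y_n,y_i\}=(i-n)y_{n+i}+\chi([e_n,e_i])$, and hence
\begin{equation}\label{Esplit}
\{y_n,G\}_m=\sum_i(i-n)\,y_{n+i}\frac{\del G_m}{\del y_i}+D_nG_{m+1},
\qquad\text{where}\quad
D_n=\sum_i\chi([e_n,e_i])\frac{\del}{\del y_i}.
\end{equation}
Let $I\ne0$ be the image of $\CoreP(\chi)$ in $R$, and let $d$ be least such that $F_d\neq0$ for some $F\in I$.
Elements of $I$ vanish at $\chi$, so $d\ge1$.

\emph{Claim: if $G\in I$ and $y_j$ occurs in $G_d$, then $e_j$ occurs in some element of $\Vir^\chi$.}
For every $n$, both $G$ and $\{y_n,G\}$ lie in $I$, so their components of degree $d-1$ are zero.
Thus $D_nG_d=0$ by \eqref{Esplit}.
Choose a monomial $y_jy_{i_1}\cdots y_{i_{d-1}}$ occurring in $G_d$, and differentiate $G_d$ with respect to $y_{i_1},\dots,y_{i_{d-1}}$.
The result is a linear form $\ell=\sum_i c_iy_i$ with $c_j\ne0$.
As $D_n$ has constant coefficients, it commutes with partial derivatives, so
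\[
0=D_n\ell=\chi\Bigl(\Bigl[e_n,\sum_i c_ie_i\Bigr]\Bigr)\qquad\text{for all }n\in\ZZ.
\]
Therefore $\sum_i c_ie_i\in\Vir^\chi$, which proves the claim.

Now fix $F\in I$ with $F_d\ne0$, and let $y_p$ be the variable of largest index in $F_d$.
Take any $n>p$ such that $n+p$ exceeds the index of every variable in $F$.
In the expression \eqref{Esplit} for $\{y_n,F\}_d$, the only term which involves $y_{n+p}$ is
\[
(p-n)\,y_{n+p}\frac{\del F_d}{\del y_p}\neq0.
\]
By the claim, applied to $G=\{y_n,F\}$, the vector $e_{n+p}$ occurs in an element of $\Vir^\chi$.
This holds for all large $n$, so $\Vir^\chi$ is infinite-dimensional.
\end{proof}

\subsection{Determinants in the Poisson core}

In the other direction we use the ideal of minors from \cite[\S3.1]{PS23}.
We include the argument, and check that the ideal is nontrivial by exhibiting a minor.

\begin{lemma}\label{Lminors}
Let $\chi\in\Vir^*$. If $\Vir^\chi$ has finite codimension, then $\CoreP(\chi)\neq(z-\chi(z))$.
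\end{lemma}

\begin{proof}
Fix $N>\dim\Vir/\Vir^\chi$, and let $J\subseteq\Sa(\Vir)$ be the ideal generated by the determinants $\det([u_i,v_j])$, for all $u_1,\dots,u_N,v_1,\dots,v_N\in\Vir$.
By the Leibniz rule and the Jacobi identity, the bracket of $w\in\Vir$ with such a determinant is the sum of the $2N$ determinants obtained by replacing one $u_i$ by $[w,u_i]$ or one $v_j$ by $[w,v_j]$.
So $J$ is Poisson.
The $u_i$ are linearly dependent modulo $\Vir^\chi$, so $\det(\chi([u_i,v_j]))=0$.
Hence $J\subseteq\CoreP(\chi)$.

Finally, the $N^2$ brackets
\[
[e_i,e_{jN}]=(jN-i)\,e_{jN+i},\qquad 0\le i<N,\quad 1\le j\le N,
\]
are nonzero multiples of distinct variables.
Their determinant is a nonzero element of $J$ which does not involve $z$, and so it is not in $(z-\chi(z))$.
\end{proof}

\section{Local functions}\label{Slocal}

We now prove the main theorem, first for $\Vir$ and then for its centreless relatives.
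The following form of the definition of a local function makes sense over any field.

\begin{definition}\label{Dlocal}
A function $\chi\in\Vir^*$ is \emph{local} if it vanishes on $hA\del\oplus\kk z$ for some nonzero $h\in A$.
\end{definition}

For algebraically closed $\kk$, this is condition $(2)$ of Theorem~\ref{iTvir}.
Indeed, up to a unit $h=\prod_j(t-x_j)^{m_j}$ with distinct $x_j\in\kk^\times$.
By the Chinese remainder theorem, the functions $f\mapsto f^{(i)}(x_j)$ with $0\le i<m_j$ form a basis of $(A/hA)^*$.

\subsection{Local functions on $\Vir$}

\begin{theorem}\label{Tvir}
For $\chi\in\Vir^*$ the following are equivalent:
\begin{enumerate}
\item[$(1)$] $\CoreP(\chi)\neq(z-\chi(z))$;
\item[$(2)$] $\chi$ is local;
\item[$(3)$] $\dim\Vir/\Vir^\chi<\infty$;
\item[$(4)$] $\dim\Vir^\chi\ge5$.
\end{enumerate}
\end{theorem}

The proof needs one more lemma, which concerns only the bracket of $\Vir$.

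\begin{lemma}\label{Lwronski}
Let $V\subseteq\Vir$ be a subspace with $\dim V\ge5$. Then $[V,\Vir]\supseteq hA\del\oplus\kk z$ for some nonzero $h\in A$.
\end{lemma}

\begin{proof}
The image of $V$ in $\Vir/\kk z$ has dimension at least four.
We may therefore choose $v_1,\dots,v_4\in V$ with $v_i\in f_i\del+\kk z$, where the $f_i\in A$ have leading terms $t^{n_i}$ and $n_1<\dots<n_4$.
Their Wronskian
\[
h=\det\bigl(f_i^{(j)}\bigr)_{1\le i\le4,\ 0\le j\le3}
\]
is nonzero, since its coefficient of $t^{n_1+\dots+n_4-6}$ is the Vandermonde determinant $\prod_{i<k}(n_k-n_i)$.

Given $a_1,\dots,a_4\in A$, put $s_j=\sum_ia_if_i^{(j)}$ for $0\le j\le3$.
Then $\sum_i f_ia_i'=s_0'-s_1$, so \eqref{Ebracket} gives
\begin{equation}\label{Esum}
\sum_{i=1}^4[v_i,a_i\del]=(s_0'-2s_1)\del+2\Res(s_3)\,z.
\end{equation}
By Cramer's rule, we can choose the $a_i\in A$ so that $(s_0,s_1,s_2,s_3)$ is any prescribed element of $(hA)^4$.
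The choices $(0,s,0,0)$, for $s\in hA$, show that $hA\del\subseteq[V,\Vir]$.
The choice $(0,0,0,t^mh)$, where $m$ is such that $\Res(t^mh)\neq0$, shows that $z\in[V,\Vir]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tvir}]
Lemma~\ref{Ltaylor} gives $(1)\Rightarrow(4)$.
Since $\chi$ vanishes on $[\Vir^\chi,\Vir]$, Lemma~\ref{Lwronski} gives $(4)\Rightarrow(2)$.
If $\chi$ vanishes on $hA\del\oplus\kk z$ with $h\neq0$, then $\Vir^\chi$ contains the subspace $h^2A\del$ of finite codimension, because $[h^2A\del,\Vir]\subseteq hA\del\oplus\kk z$.
Thus $(2)\Rightarrow(3)$.
Lemma~\ref{Lminors} gives $(3)\Rightarrow(1)$.
\end{proof}

\begin{remark}
The number five cannot be lowered.
The function with $\chi(A\del)=0$ and $\chi(z)=1$ is not local, and by \eqref{Ebracket} its isotropy subalgebra is spanned by $\del$, $t\del$, $t^2\del$ and $z$.
\end{remark}

\subsection{Local functions on $W$ and its standard subalgebras}

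Let $\Lambda$ be $\kk[t]$ or $\kk[t,t^{-1}]$, let $f\in\kk[t]$ be monic, and let $\mf g=f\Lambda\del$, with the usual bracket of vector fields.
This family includes $W$, $W_{\ge-1}=\kk[t]\del$ and $W_{\ge1}=t^2\kk[t]\del$.
The corresponding results of Petukhov and Sierra are \cite[Theorems~3.1.1 and~3.2.1]{PS23}.

\begin{theorem}\label{Twitt}
For $\chi\in\mf g^*$ the following are equivalent:
\begin{enumerate}
\item[$(1)$] $\CoreP(\chi)\neq0$;
\item[$(2)$] $\chi(h\mf g)=0$ for some nonzero $h\in\Lambda$;
\item[$(3)$] $\dim\mf g/\mf g^\chi<\infty$;
\item[$(4)$] $\dim\mf g^\chi=\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r=\deg f-1$.
In place of the $e_n$ we use the basis $b_n=ft^n\del$, where $t^n$ runs over the monomials in $\Lambda$.
It satisfies
\begin{equation}\label{Elead}
[b_n,b_i]=(i-n)f^2t^{n+i-1}\del=(i-n)\bigl(b_{n+i+r}+\text{terms of smaller index}\bigr).
\end{equation}
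The proof of Lemma~\ref{Ltaylor}, with $R=\Sa(\mf g)$ and $y_i=b_i-\chi(b_i)$, now gives $(1)\Rightarrow(4)$.
The only change is that the new variable in $\{y_n,F\}_d$ is $y_{n+p+r}$.

For $(4)\Rightarrow(2)$, take $v_1,\dots,v_4\in\mf g^\chi$ of distinct degrees, with Wronskian $h\in\Lambda\setminus\{0\}$.
Apply \eqref{Esum}, without its central term, to $a_i\in f\Lambda$.
The $s_j$ can be prescribed freely in $hf\Lambda$, so $h\mf g\subseteq[\mf g^\chi,\mf g]\subseteq\ker\chi$.

The implication $(2)\Rightarrow(3)$ follows from $[h^2\mf g,\mf g]\subseteq h\mf g$.
For $(3)\Rightarrow(1)$ we argue as in Lemma~\ref{Lminors}.
By \eqref{Elead} the brackets $[b_i,b_{jN}]$, for $0\le i<N$ and $1\le j\le N$, have distinct leading terms.
They are thus linearly independent in $\mf g$, and so their determinant is nonzero in $\Sa(\mf g)$.
\end{proof}

\section{Subalgebras of finite codimension and Poisson simplicity}\label{Sapp}

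In \cite{PS23} the next result is an ingredient in the proof of the main theorem.
Here it is a direct consequence of Lemma~\ref{Lwronski}.

\begin{corollary}\label{Csub}
If $\mf k\subseteq\Vir$ is a subalgebra of finite codimension, then $\mf k\supseteq hA\del\oplus\kk z$ for some nonzero $h\in A$.
Moreover, $z\in[\mf k,\mf k]$.
\end{corollary}

\begin{proof}
The kernel $V$ of the adjoint action $\mf k\to\End(\Vir/\mf k)$ is infinite-dimensional, and $[V,\Vir]\subseteq\mf k$.
The first statement thus follows from Lemma~\ref{Lwronski}.

Modulo $z$ we have $[hf\del,hg\del]\equiv h^2(fg'-f'g)\del$, and the elements $fg'-f'g$ span $A$ by \eqref{Ebasis}.
So the subalgebra $[\mf k,\mf k]$ also has finite codimension, and it contains $z$ by the first statement.
\end{proof}

Since Theorem~\ref{Tvir} holds over every field of characteristic zero, our last application needs no Nullstellensatz.

\begin{corollary}\label{Csimple}
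For $\zeta\in\kk^\times$, the only Poisson ideals of $\Sa(\Vir)/(z-\zeta)$ are zero and the whole ring.
\end{corollary}

\begin{proof}
Suppose that $J$ is a Poisson ideal with $(z-\zeta)\subsetneq J\subsetneq\Sa(\Vir)$.
Choose a maximal ideal containing $J$, and let $K$ be its residue field.
The map $\Sa(\Vir)\to K$ defines a $K$-linear function $\chi$ on $\Vir\otimes_\kk K$ with $\chi(z)=\zeta$, and
\[
\CoreP(\chi)\supseteq J\otimes_\kk K\supsetneq(z-\zeta).
\]
By Theorem~\ref{Tvir} over $K$, the function $\chi$ is local. Hence $\zeta=0$, a contradiction.
\end{proof}

\section*{Index of notation}

\noindent
$A$, $e_n$, $\ev_\chi$, $\mf g^\chi$, $\CoreP(\chi)$, $\Res$, $[U,V]$, $\Vir$ \hfill Section~\ref{Score}

\noindent
$D_n$, $G_m$, $y_i$ \hfill Lemma~\ref{Ltaylor}

\noindent
local function \hfill Definition~\ref{Dlocal}

\end{document}
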